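\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HO}{H^{\Omega}_*}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Bb}{\overline{B}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{Complete intersections and finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we determine the finite simple groups $G$ whose mod
$p$ cochains form a complete intersection, in the sense that
$H_*(\Omega(BG^\wedge_p);\F_p)$ has polynomial growth. They are the groups of
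Lie type in characteristic other than $p$, the groups with cyclic Sylow
$p$-subgroups, finitely many further alternating groups for each $p$, and nine
further sporadic cases. The proof rests on two theorems about arbitrary finite
groups. The complete intersection property passes to centralizers of elements
of order $p$, and it fails for a faithful split extension of an elementary
abelian $p$-group by a group which is not $p$-nilpotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The context.}
Let $G$ be a finite group, $p$ a prime and $k=\F_p$. Benson, Greenlees and
Shamir \cite{BGS} treat $C^*(BG;k)$ as a commutative local ring and ask when it
is a complete intersection. The part of the Ext algebra is played by
$$\HO(G):=H_*(\Omega(BG^\wedge_p);k),$$
and $G$ is said to be \emph{gci} at $p$ if this has polynomial growth. They
prove that this growth condition is equivalent to a multiperiodicity property
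of the module category. They expect it to hold for only a small class of
groups.

The familiar gci groups are the $p$-nilpotent groups, those whose cohomology
ring is a complete intersection, and the Chevalley groups away from the
defining characteristic. Levi \cite{Levi} showed that the growth is otherwise
at least semi-exponential, and gave examples where this happens. What has been
missing is a way of deciding the question from the subgroup structure of $G$.
We provide one, and use it to settle the case of simple groups at odd primes.

\subsection{The results.}
By a simple group \emph{of Lie type} we mean one of the form
$\mathbf G^\sigma/Z(\mathbf G^\sigma)$, where $\mathbf G$ is a simply connected
simple algebraic group and $\sigma$ is a Steinberg endomorphism. The Tits group
${}^2F_4(2)'$ is therefore not of Lie type, and we treat it with the sporadic
groups.

\begin{thm}\label{main}
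Let $p$ be an odd prime and $G$ a non-abelian finite simple group of order
divisible by $p$. Then $G$ is gci at $p$ if and only if one of the following
holds.
\begin{enumerate}
\item[(a)] $G$ is isomorphic to a group of Lie type in characteristic other
than $p$.
\item[(b)] The Sylow $p$-subgroups of $G$ are cyclic.
\item[(c)] $G=A_n$ with $2p\le n<p^2$ and $n\not\equiv0,1\pmod p$.
\item[(d)] $p=3$ and $G$ is $M_{22}$, $Ru$ or $J_4$; or $p=5$ and $G$ is $J_2$,
$Fi_{22}$, $Fi_{23}$ or $Fi_{24}'$; or $p=7$ and $G=Co_1$; or $p=11$ and $G$ is
the Monster.
\end{enumerate}
\end{thm}

Thus, for $p\ge5$, polynomial growth singles out the groups of Lie type in
cross characteristic among all simple groups with non-abelian Sylow
$p$-subgroups. By \cite{Levi}, every simple group outside the list is a
counterexample to F.~Cohen's conjecture that $\Omega(BG^\wedge_p)$ is
spherically resolvable of finite weight.

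For local rings, Gulliksen's theorem turns polynomial growth into a
presentation by a regular sequence. For simple groups, growth also forces a
presentation.

\begin{cor}\label{structure}
Suppose that $p$ is odd and that the non-abelian simple group $G$ is gci at
$p$. Then $BG^\wedge_p\simeq B(\tilde G/Z)^\wedge_p$, where $Z$ is central in a
finite group $\tilde G$ and $B\tilde G^\wedge_p$ is the homotopy fixed point
space of a self-equivalence of $B\Gamma$, for a connected $p$-compact group
$\Gamma$. In particular there is a fibration
$\Gamma\lra B\tilde G^\wedge_p\lra B\Gamma$.
\end{cor}

The next two theorems make the classification possible. They hold for all
finite groups and all primes, and do not depend on the classification of finite
simple groups.

\begin{thm}\label{local}
If $G$ is gci at $p$ and $x\in G$ has order $p$, then $C_G(x)$ and
$C_G(x)/\langle x\rangle$ are gci at $p$.
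\end{thm}

\begin{thm}\label{split}
Let $Q$ act faithfully on an elementary abelian $p$-group $V$. If $V\rtimes Q$
is gci at $p$, then $Q$ is $p$-nilpotent.
\end{thm}

We do not obtain the classification for $p=2$, or for groups which are not
simple; see Section \ref{sec:questions}.

\subsection{Relation to earlier work.}
Theorem \ref{local} is a counterpart of Avramov's theorem that localizations of
complete intersections are complete intersections \cite{Avramov}. In rational
homotopy theory there is an analogous statement for the fixed points of a torus
acting on an elliptic space \cite{AP}. Theorem \ref{split} uses the structure of
$\HO(G)$ for gci groups found in \cite{FHT,BGS}. The relation between the Euler
series of a graded algebra and that of its Koszul dual, used in Section
\ref{sec:weights}, is classical. Computations of exponential growth for groups
such as $3^2{:}2$ by related means appear in \cite{Levi,Benson}.

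The ``if'' half of Theorem \ref{main} is assembled from known results, notably
\cite{Friedlander,BM,RV}. The new content is the ``only if'' half. It uses the
classification of finite simple groups and the subgroup data in
\cite{Atlas,GLS}.

\subsection{Organization of the paper.}
Section \ref{sec:prelim} collects standard facts. Theorems \ref{local} and
\ref{split} are proved in Sections \ref{sec:local} and \ref{sec:split}. They
reduce the classification to groups $V\rtimes W$ with $W$ of order prime to
$p$, and Section \ref{sec:weights} treats the ones that occur. Section
\ref{sec:positive} shows that the listed groups are gci. Sections
\ref{sec:families} and \ref{sec:sporadic} eliminate all the others.

\subsection{Conventions.}
Homology and cochains have coefficients in $k$. Cochains are regarded as
commutative ring spectra, tensor products are derived, and $H^*(M)$ denotes the
cohomology of a module $M$. We write $X_G=BG^\wedge_p$. A \emph{reflection} is a
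non-identity linear map of order prime to $p$ which fixes a hyperplane. Group
structures are given in the notation of \cite{Atlas}.

\section{Complete intersection groups}\label{sec:prelim}

The space $X_G$ has finite homotopy groups, and $\pi_1X_G=G/O^p(G)$. The
Eilenberg--Moore theorem holds over any $p$-complete space of finite type whose
fundamental group is a finite $p$-group \cite{Dwyer}. In particular
$k\otimes_{C^*(BG)}k\simeq C^*(\Omega X_G)$.

If $G$ has an abelian Sylow $p$-subgroup $A$ with automizer
$W=N_G(A)/C_G(A)$, then $X_G\simeq X_{A\rtimes W}$. We use this fact and the
next lemma without further comment.

\begin{lemma}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $N$ is a $p'$-group or a central $p$-group, then $G$ is gci if and only
if $G/N$ is.
\item If $G/N$ is a $p$-group, then $G$ is gci if and only if $N$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
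If $N$ is a $p'$-group then $X_G\simeq X_{G/N}$. If $N$ is a central $p$-group,
apply the Serre spectral sequence to the fibrations given by consecutive terms
of $N\to\Omega X_G\to\Omega X_{G/N}\to BN$. In (2), $X_N$ is a finite cover of
$X_G$.
\end{proof}

\begin{thm}[{\cite[Section 9]{BGS}, using \cite{FHT}}]\label{central}
If $G$ is gci, then $\HO(G)$ is a finitely generated module over a central
polynomial subalgebra on generators of positive degree.
\end{thm}

The following is well known.

\begin{lemma}\label{regular}
If $\HO(G)$ is finite dimensional then $G$ is $p$-nilpotent.
\end{lemma}

\begin{proof}
We may replace $G$ by $O^p(G)$, so that $\HO(G)$ is a finite dimensional
connected Hopf algebra. Its Euler characteristic is $1$, since the integral
homology of $\Omega X_G$ is finite in positive degrees. By Borel's structure
theorem, a non-trivial Hopf algebra of this kind has Euler characteristic
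divisible by $p$. Hence $X_G$ is contractible and $G$ is a $p'$-group.
\end{proof}

\section{Centralizers}\label{sec:local}

Fix $x\in G$ of order $p$, and put $C=\langle x\rangle$ and $H=C_G(x)$. Let $u$
be a generator of $H^2(BC)$. We will show that classes on $\Omega X_{H/C}$ lift
to a space controlled by $G$ after multiplication by a power of $u$. The point
is that the power needed grows only linearly with the degree.

\subsection{The conjugacy class.}
Embed $G$ in $U(n)$ and let $Y$ be the conjugacy class of $x$ in $U(n)$. This is
a partial flag manifold, say of complex dimension $D$, on which $G$ acts by
conjugation. The orbit of the point $x\in Y$ is $O=G/H$. We obtain maps
$$B:=C^*(Y_{hG})\lra B_0:=C^*(BH)\lra R:=C^*(BC).$$

\begin{lemma}\label{ambient}
If $G$ is gci, then $\dim H^i(R\otimes_BR)$ is bounded by a polynomial in $i$.
\end{lemma}

\begin{proof}
Let $X=(Y_{hG})^\wedge_p$. Since $Y$ is simply connected and $G$ acts trivially
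on its homology, $Y^\wedge_p\to X\to X_G$ is a fibration \cite[II.5.1]{BK}. The
ring $H^*(Y)$ is a complete intersection, so $H_*(\Omega Y)$ has polynomial
growth. Hence so does $H_*(\Omega X)$. Finally
$R\otimes_BR\simeq C^*(BC\times_XBC)$, and this homotopy pullback fibres over
$BC\times BC$ with fibre $\Omega X$.
\end{proof}

Let $M=B_0\otimes_BR$, and let $N$ be the fibre of the multiplication $M\to R$.

\begin{lemma}\label{kill}
The element $u^D$ annihilates $H^*(N)$.
\end{lemma}

\begin{proof}
Let $K$ be the fibre of $B\to B_0$. The composite $R=B\otimes_BR\to M\to R$ is
the identity, so $N\simeq\Sigma K\otimes_BR$ as $R$-modules.

Remove from $Y$ an invariant union of small open discs centred at the points of
$O$, and call the result $Y'$. The Thom class of these discs is an element
$\phi\in H^{2D}(Y_{hG})$ which vanishes on $Y'_{hG}$. By excision
$K\simeq C^*(Y'_{hG},\partial Y'_{hG})$, and this is a module over
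$C^*(Y'_{hG})$. Multiplication by $\phi$ on $K$ is therefore null as a map of
$B$-modules, and so $\phi$ annihilates $H^*(K\otimes_BR)$.

The image of $\phi$ in $H^*(BC)$ is the Euler class of the tangent space $T_xY$.
This is $\mathfrak u(n)$ modulo the vectors fixed by $x$, so it has no non-zero
fixed vector. Its Euler class is thus a non-zero multiple of $u^D$.
\end{proof}

\subsection{Approximating the residue field.}
Write $\Bb=C^*(X_{H/C})$, and let $e$ be the order of $\pi=\pi_1X_{H/C}$.

\begin{lemma}\label{approx}
For each $d\ge0$ there is a map of $\Bb$-modules $V_d\to k$ with the following
properties.
\begin{enumerate}
\item $V_d$ has a filtration with at most $e(d+1)$ layers, each a finite sum of
shifts of $\Bb$.
\item The image of $H^*(V_d\otimes_{\Bb}k)$ in
$H^*(k\otimes_{\Bb}k)=H^*(\Omega X_{H/C})$ contains all classes of codegree at
most $d$.
\end{enumerate}
\end{lemma}

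\begin{proof}
The cochains on the fibres of the path fibration form a local system
$\mathcal L$ of complexes on $X_{H/C}$, with derived global sections $k$. Let
$V_d$ be the derived global sections of the truncation $\tau^{\le d}\mathcal L$.
Each $H^i(\mathcal L)$ is a finite $k\pi$-module. Since $\pi$ is a $p$-group, it
has a filtration of length at most $e$ with trivial layers. This gives (1).

For a local system finitely built from constant ones, tensoring the global
sections with $k$ over $\Bb$ recovers the fibre. Hence
$V_d\otimes_{\Bb}k\simeq\tau^{\le d}C^*(\Omega X_{H/C})$, which gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{local}.}
Since $C$ is central in $H$, we have $R\simeq k\otimes_{\Bb}B_0$, and the map
$\Bb\to R$ factors through $k$. Consequently
$$k\otimes_{\Bb}M\simeq R\otimes_BR\qquad\text{and}\qquad
k\otimes_{\Bb}R\simeq C^*(\Omega X_{H/C})\otimes_kR.$$
Consider the commutative square of $R$-modules
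$$\begin{array}{ccc}
V_d\otimes_{\Bb}M&\lra&V_d\otimes_{\Bb}R\\
\downarrow&&\downarrow\\
k\otimes_{\Bb}M&\lra&k\otimes_{\Bb}R.
\end{array}$$
The fibre of the top map is $V_d\otimes_{\Bb}N$. By Lemmas \ref{kill} and
\ref{approx}(1), its cohomology is annihilated by $u^t$, where $t=De(d+1)$. So
every multiple of $u^t$ in $H^*(V_d\otimes_{\Bb}R)$ lifts to
$H^*(V_d\otimes_{\Bb}M)$.

Put $s=d+2t$. For $i\le d$ the space $H^{s-i}(BC)$ is one dimensional and
consists of multiples of $u^t$. By Lemma \ref{approx}(2), the image of the bottom
map in codegree $s$ contains
$\bigoplus_{i\le d}H^i(\Omega X_{H/C})\otimes H^{s-i}(BC)$. Therefore
$$\sum_{i\le d}\dim H^i(\Omega X_{H/C})\le\dim H^s(R\otimes_BR).$$
As $s$ is linear in $d$, Lemma \ref{ambient} shows that $H/C$ is gci. Hence so is
$H$. \qed

\section{Split extensions}\label{sec:split}

Let $G=V\rtimes Q$ as in Theorem \ref{split}, and let $F$ be the homotopy fibre
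of $X_G\to X_Q$. We study the action of $\HO(Q)$ on $H_*(F)$ in two ways.

\begin{lemma}\label{summand}
The $\HO(Q)$-module $H_*(F)$ has a free summand of rank one.
\end{lemma}

\begin{proof}
Since $Q$ acts faithfully, the normal basis theorem shows that the subring
$\Sym(V^*)$ of $H^*(BV)$ contains a free $kQ$-module. Free modules are
injective, so the projective cover $P$ of $k$ is a summand of some $H^i(BV)$.
Because $P$ is both projective and injective, a shift of $P$ splits off from
$C^*(BV)$ in the derived category of $kQ$.

Take homotopy fixed points under $Q$. The module $P^{hQ}$ is a non-zero retract
of $(kQ)^{hQ}\simeq k$, so a shift of $k$ is a retract of the $C^*(BQ)$-module
$C^*(BG)$. By the Eilenberg--Moore theorem,
$H_*(F)\cong\Ext^*_{C^*(BQ)}(C^*(BG),k)$ as a module over
$\Ext^*_{C^*(BQ)}(k,k)=\HO(Q)$.
\end{proof}

\begin{lemma}\label{torsion}
If $z\in\HO(G)$ is central and of positive degree, then its image
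$\bar z\in\HO(Q)$ acts locally nilpotently on $H_*(F)$.
\end{lemma}

\begin{proof}
The splitting makes $\HO(G)\to\HO(Q)$ surjective, so $\bar z$ is central. The
space $F$ is the homotopy orbit space of $\Omega X_G$ acting on $\Omega X_Q$.
Thus there is a first quadrant spectral sequence of $\HO(Q)$-modules
$$\Tor^{\HO(G)}_{*,*}(\HO(Q),k)\Longrightarrow H_*(F).$$
Left multiplication by $\bar z$ on $\HO(Q)$ is right multiplication by $z$. As $z$
is central, its effect on Tor may be computed from its action on $k$, which is
zero. Hence $\bar z$ strictly lowers the filtration of $H_*(F)$. This filtration
is exhaustive and starts at zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Theorem \ref{central}, $\HO(G)$ is finite over a central subalgebra
$k[z_1,\dots,z_c]$. Hence $\HO(Q)$ is finite over the subalgebra generated by the
$\bar z_i$. Lemmas \ref{summand} and \ref{torsion} show that each $\bar z_i$ is
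nilpotent. So $\HO(Q)$ is finite dimensional, and Lemma \ref{regular} applies.
\end{proof}

\section{Coprime actions}\label{sec:weights}

From now on $p$ is odd. In this section $G=V\rtimes W$, where $V$ is an
elementary abelian $p$-group and $W\le GL(V)$ has order prime to $p$.

\subsection{The Euler series.}
Choose a decomposition of $W$-modules $V\otimes\kb=V_1\oplus\dots\oplus V_r$. Put
$f(z)=(1-z)/(1-z^p)$ and
$$E(q_1,\dots,q_r)=\frac1{|W|}\sum_{w\in W}\ \prod_{i=1}^r\ \prod_\lambda
f(q_i\lambda),$$
where $\lambda$ runs through the Brauer lifts of the eigenvalues of $w$ on $V_i$,
with multiplicity.

\begin{prop}\label{euler}
If $G$ is gci, then $E$ has no zero in the open unit polydisc.
\end{prop}

\begin{proof}
Let $J$ be the augmentation ideal of $kV$. A $W$-invariant complement to $J^2$ in
$J$ gives an equivariant isomorphism $kV\cong\Sym(V)/(v^p: v\in V)$. So $\kb G$
is $\Z^r$-graded, with $W$ in weight zero and $V_i$ in weight $\epsilon_i$, the
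$i$th basis vector.

As an associative algebra, $C^*(BG;\kb)$ is the derived endomorphism algebra of
the trivial module, so it inherits this grading. Its cohomology is
$$\Big(\bigotimes_i\Lambda(V_i^*)\otimes\Sym(V_i^{*(1)})\Big)^W.$$
Here $V_i^*$ has codegree $1$ and weight $\epsilon_i$, and its Frobenius twist
$V_i^{*(1)}$ has codegree $2$ and weight $p\epsilon_i$. By Molien's formula, $E$
is the generating function of the Euler characteristics of the weight spaces.

The bar construction now shows that the corresponding series for
$H^*(\Omega X_G;\kb)=\Tor^{C^*(BG;\kb)}(\kb,\kb)$ is $1/E$. In $H^*(BG;\kb)$, and
hence in this Tor, the codegree is at most the total weight. If $G$ is gci, the
coefficients of $1/E$ are therefore polynomially bounded, and the series
converges on the open polydisc.
\end{proof}

\subsection{Cyclic groups.}

\begin{prop}\label{cyclic}
Suppose that $\dim V\ge2$, and that $W$ is cyclic of order $m>1$ and acts freely
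on $V\setminus\{0\}$. Then $G$ is not gci in any of the following cases.
\begin{enumerate}
\item $m\not\equiv1\pmod p$.
\item $m$ is even and $V\cong V^*$.
\item $V=\F_{p^a}$ with $a\ge3$, $W\le\F_{p^a}^\times$, and
$m\not\equiv1\pmod{p^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the $V_i$ to be eigenlines. Their characters are all faithful. For a power
$P$ of $p$, let $f^P_j$ be the sum of those terms of $(1-z)/(1-z^P)$ whose
exponent is $j$ modulo $m$. Thus
$$f^P_j(z)=\frac{z^{a_j}-z^{b_j}}{1-z^{Pm}},$$
where $a_j,b_j\in[0,Pm)$ are both $j$ modulo $m$, and are respectively $0$ and
$1$ modulo $P$. Note that $a_0=0$ and $b_j\equiv a_j+b_0\pmod{Pm}$.

In case (1), take $P=p$, and give two eigenlines the variables $x$ and $y$. In
case (3), take $P=p^2$, and give eigenlines with characters
$\chi,\chi^p,\chi^{p^2}$ the variables $x,x^p,y$. Set all other variables to
zero. Since $f(z)f(z^p)=(1-z)/(1-z^{p^2})$, in both cases $E$ becomes
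$$\sum_{j\in\Z/m}f^P_{cj}(x)f^p_j(y)$$
for a unit $c$ modulo $m$.

Suppose that $G$ is gci. For fixed $|x|<1$, multiplying by $1-y^{pm}$ gives a
polynomial in $y$ of degree less than $pm$ with no zero in the open unit disc.
Its constant term is $f_0^P(x)$, and every $f^P_j(x)$ occurs as a coefficient.
Hence each ratio $f^P_j/f^P_0$ is bounded on the disc.

Write $b_0=mh$ with $0<h<P$, and note that $b_0>P$ because $m>1$. For the index
$j$ with $a_j=P(m-1)$ we have $b_j=b_0-P$, and so
$$\frac{f^P_j(x)}{f^P_0(x)}=-x^{b_0-P}\,\frac{1-x^{Pm-b_0}}{1-x^{b_0}}.$$
This is bounded only if $h$ divides $P$. Since $mh\equiv1\pmod P$, that forces
$h=1$ and $m\equiv1\pmod P$, a contradiction.

In case (2) we may now assume that $m\equiv1\pmod p$, and we take $P=p$. Use
eigenlines with characters $\chi$ and $\chi^{-1}$, and give them the variables
$s$ and $-s$. Then $E$ becomes the real function
$\sum_{j=0}^{m-1}(-1)^jf^p_j(s)^2$. As $s\to1$, $f^p_j(s)$ tends to
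$(b_j-a_j)/pm$. This is $(1-p)/p$ if $j\equiv1\pmod p$, and $1/p$ otherwise.
There are $(m-1)/p$ indices of the first kind. This number is odd, and their
signs $(-1)^j$ alternate, starting with $-1$. The limit of $E$ is therefore
$-(p-2)/p<0$. Since $E=1$ at $s=0$, there is a zero with $0<s<1$.
\end{proof}

\subsection{Non-cyclic groups.}\label{subsec:rank2}
We now use a single variable $q$. The eigenvalues of each $w$ are permuted by
$\lambda\mapsto\lambda^p$, so
$$E(q)=\frac1{|W|}\sum_{w\in W}\frac{\det(1-qw)}{\det(1-q^pw)}.$$

\begin{lemma}\label{q8}
If $p=3$ and $W=Q_8$ acts freely on the non-zero vectors of $V=\F_3^4$, then $G$
is not gci.
\end{lemma}

\begin{proof}
We have $8E(q)=(1+q+q^2)^{-4}+(1-q+q^2)^{-4}+6(1-q^2+q^4)^{-2}$, which is real on
the imaginary axis. Put $q=is$ with $s=(\sqrt5-1)/2$. Then
$1\pm q+q^2=s(1\pm i)$ and $1-q^2+q^4=4s^2$, so $8E(q)=-1/(8s^4)<0$. Since
$E(0)=1$, there is a zero in the disc.
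\end{proof}

Now let $\dim V=2$. Suppose that $N$ is a normal subgroup of $W$ generated by
reflections, with basic invariants of degrees $d_1,d_2$. By Solomon's theorem
\cite{Solomon}, $H^*(BV)^N$ is polynomial on these invariants and exterior on
their differentials. Their weights are recorded by $T_i=q^{pd_i}$ and
$a_i=q^{pd_i-p+1}$ respectively. Averaging over $W/N$ gives the numerators (A)
and (B) below. The classical Molien series of the binary polyhedral groups give
(C). In each case the denominator of $E$ has all its zeros on the unit circle.
\begin{itemize}
\item[(A)] If $W/N$ has order $2$ and negates both invariants, the numerator is
$$(1-a_1T_1)(1-a_2T_2)+(T_1-a_1)(T_2-a_2).$$
\item[(B)] If $d_1=d_2$ and $W/N$ is cyclic of order $m$, acting on the
invariants by a faithful character and its inverse, the numerator is
$$(1+a_1^2)(1+T_1^m)-2a_1(T_1+T_1^{m-1}).$$
\item[(C)] If $W\le SL_2(p)$ is $Q_8$, the dicyclic group $Q_{12}$, or $2A_4$,
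put $T=q^p$ and $(e_1,e_2,h)=(4,4,6)$, $(4,6,8)$ or $(6,8,12)$ respectively. The
numerator is
$$(1+q^2)(1+T^h)-q(T+T^{e_1-1}+T^{e_2-1}+T^{h-1}).$$
\end{itemize}

Four subgroups of $GL_2(p)$ will be needed besides those in (C). The groups
$SD_{16}$ for $p=3$, $4\times S_3$ for $p=5$ and $3\times2S_4$ for $p=7$ are of
type (A). For these, $N$ is respectively $D_8$, $D_{12}$ and $3\times2A_4$, with
degrees $(2,4)$, $(2,6)$ and $(6,12)$. The group $4A_4$ for $p=5$ is of type (B),
with $N=4\circ Q_8$, degrees $(4,4)$ and $m=3$.

\begin{prop}\label{table}
For each pair $(p,W)$ in the following table, $\F_p^2\rtimes W$ is not gci.
\end{prop}

{\small
$$\begin{array}{cc|c|l|ccr}
p&W&y&\text{numerator }g(y)&\deg g&n&c_n\\ \hline
3&SD_{16}&q^2&(1-y^5)(1-y^{11})+y^7(1-y)^2&16&13&-26\\
5&4\times S_3&q^4&(1-y^4)(1-y^{14})+y^8(1-y)^2&18&13&-26\\
7&3\times2S_4&q^6&(1-y^{13})(1-y^{27})+y^{19}(1-y)^2&40&33&-66\\
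5&4A_4&q^4&(1+y^8)(1+y^{15})-2y^9-2y^{14}&23&18&-36\\
5&Q_8&q^2&(1+y)(1+y^{15})-y^3-2y^8-y^{13}&16&9&25\\
5&Q_{12}&q^2&(1+y)(1+y^{20})-y^3-y^8-y^{13}-y^{18}&21&13&-51\\
5&2A_4&q^2&(1+y)(1+y^{30})-y^3-y^{13}-y^{18}-y^{28}&31&18&-79\\
11&2A_4&q^2&(1+y)(1+y^{66})-y^6-y^{28}-y^{39}-y^{61}&67&17&69\\
13&2A_4&q^2&(1+y)(1+y^{78})-y^7-y^{33}-y^{46}-y^{72}&79&29&-202
\end{array}$$}

\begin{proof}
The numerators come from (A), (B) and (C). The entry $c_n$ is the coefficient of
$y^n$ in $yg'(y)/g(y)$. It equals $-\sum\alpha^{-n}$, summed over the roots
$\alpha$ of $g$. In every row $|c_n|>\deg g$, so some root has $|\alpha|<1$. Now
apply Proposition \ref{euler}.
\end{proof}

\section{The groups which are gci}\label{sec:positive}

\subsection{Cross characteristic.}
Let $\mathbf G$ be simply connected and of characteristic other than $p$, and let
$\Gamma$ be the $p$-completion of the corresponding compact Lie group. By
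Friedlander's theorem \cite[Theorem 12.2]{Friedlander}, $X_{\mathbf G^\sigma}$ is
the homotopy fixed point space of $\sigma$ on $B\Gamma$. Looping the resulting
fibration gives $\Omega\Gamma\to\Omega X_{\mathbf G^\sigma}\to\Gamma$. Since
$H_*(\Omega\Gamma)$ has polynomial growth, $\mathbf G^\sigma$ is gci, and hence
so is its central quotient. This proves that the groups in (a) are gci.

At $p=3$, the group $M_{22}$ has the same Sylow subgroup $3^2$ and automizer
$Q_8$ as $L_3(4)$. The groups $Ru$ and $J_4$ have the same $3$-fusion system as
${}^2F_4(2)$ \cite{RV}, and so the same $3$-completed classifying space
\cite{Oliver}. These three groups are therefore gci at $3$.

\subsection{Reflection groups.}
Suppose that $G$ has a homocyclic Sylow $p$-subgroup $A$ whose automizer $W$ is
generated by reflections on $A/pA$. By Solomon's theorem, $H^*(BG)$ is the tensor
product of a polynomial algebra and an exterior algebra. The Eilenberg--Moore
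spectral sequence then shows that $G$ is gci.

This covers (b). It covers (c), where $A=(\Z/p)^r$ with $r=\lfloor n/p\rfloor$
and $W=\Z/(p-1)\wr S_r$. It also covers the remaining cases of (d), where
$A=(\Z/p)^2$ and $W$ is given below, with its Shephard--Todd name.
$$\begin{array}{c|cccc}
(G,p)&(J_2,5)&(Fi_{22},5),\ (Fi_{23},5),\ (Fi_{24}',5)&(Co_1,7)&(M,11)\\ \hline
W&D_{12}&4S_4&3\times2A_4&5\times2A_5\\
&G(6,6,2)&G_8&G_5&G_{16}
\end{array}$$

In all these cases $X_G$ is the homotopy fixed point space of an unstable Adams
operation on the Clark--Ewing $p$-compact group with Weyl group $W$ \cite{BM}.
Together with the previous subsection, this shows that Corollary \ref{structure}
follows from Theorem \ref{main}.

\section{Alternating groups and groups of Lie type}\label{sec:families}

\subsection{Alternating groups.}

\begin{prop}\label{alt}
Let $n\ge2p$. If $n\equiv0,1\pmod p$ or $n\ge p^2$, then $A_n$ is not gci.
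\end{prop}

\begin{proof}
The centralizer of a $p$-cycle in $A_n$ is $\Z/p\times A_{n-p}$. By Theorem
\ref{local} it suffices to treat $n=2p$, $n=2p+1$, and $n=p^2+r$ with $2\le r<p$.

In the last case, let $x$ be a product of $p$ disjoint $p$-cycles. The quotient
of its centralizer by the $p'$-group $A_r$ is $\Z/p\wr S_p$. This is not gci by
Theorem \ref{split}, since $S_p$ is not $p$-nilpotent.

In the first two cases the Sylow subgroup is $(\Z/p)^2$, and the automizer $W$
consists of the even elements of $\Z/(p-1)\wr S_2$. Let $N$ be the group of
diagonal matrices whose entries are squares. Its basic invariants are the
$(p-1)/2$-th powers of the two coordinates. The quotient $W/N$ is cyclic of order
$4$, and a generator acts on them with eigenvalues $\pm i$. By (B), the numerator
of $E$ in the variable $y=q^{p-1}$ is
$$g(y)=1+y^{p-2}-2y^{p-1}-2y^{2p-1}+y^{2p}+y^{3p-2}.$$
We have $g(-1)=0$, $g'(-1)=-4$ and $g(0)=1$. So $g$ has a root in $(-1,0)$, and
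Proposition \ref{euler} applies.
\end{proof}

\subsection{Defining characteristic.}

\begin{prop}\label{lie}
Let $G$ be a simple group of Lie type over $\F_q$, where $q$ is a power of $p$.
If $G$ is gci at $p$, then $G$ is $L_2(p)$ or $PSp_4(3)\cong U_4(2)$.
\end{prop}

\begin{proof}
\emph{The groups $L_2(q)$ with $q>p$.} The Sylow subgroup is $\F_q$, and the
automizer is the group of squares, of order $(q-1)/2$. Proposition \ref{cyclic}
applies: use (1) if $p\ge5$, use (2) if $q=9$, and use (3) if $q=3^a$ with
$a\ge3$.

\emph{The Ree groups ${}^2G_2(q)$ with $q>3$.} There is an element of order $3$
with centralizer $\F_q\times(\F_q\rtimes\{\pm1\})$ \cite{Ward}. This is not gci
by Proposition \ref{cyclic}(1).

\emph{The remaining groups.} Let $X$ be the root subgroup of the highest root,
and let $1\ne x\in X$. We use the standard description of the parabolic subgroup
$N_G(X)=U\rtimes L$ \cite{CKS,GLS}. The quotient $V=U/X$ is elementary abelian,
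$X$ is central in $C_G(x)$, and
$$C_G(x)/X=V\rtimes L_0\qquad\text{with}\qquad O^{p'}(L)\le L_0\le L.$$
The action of $L_0$ on $V$ is faithful, because $C_G(U)\le U$ and $O_p(L)=1$. By
Theorem \ref{local}, $V\rtimes L_0$ is gci, so by Theorem \ref{split}, $L_0$ is
$p$-nilpotent. The Levi subgroup can therefore have no simple factor other than
$A_1(3)$. Deleting from the Dynkin diagram the nodes joined to the affine node
leaves the following possibilities, besides $PSp_4(3)$.

\begin{itemize}
\item $G=L_3(q)$ or $U_3(q)$. Here $L_0$ is cyclic of even order
$(q\mp1)/(3,q\mp1)$. It acts freely on the non-zero vectors of the symplectic
space $V$. This contradicts Proposition \ref{cyclic}(2).

\item $G=L_4(3)$, $U_4(3)$ or $G_2(3)$. Here $V=\F_3^4$ and $L_0=SL_2(3)$, with
the central involution acting as $-1$. The normal subgroup $V\rtimes Q_8$ has
index $3$, and this contradicts Lemma \ref{q8}.

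\item $G=\Omega_7(3)$ or $P\Omega^+_8(3)$. Here we use a different element. The
unipotent radical of the stabilizer of a singular line is an orthogonal space
$V'$ of dimension $5$ or $6$. Let $x'\in V'$ be non-singular, with complement of
minus type in the first case. The image of $(x'-1)^2$ on the natural module is
the singular line, so $C_G(x')$ lies in this parabolic subgroup. Thus
$C_G(x')=V'\rtimes Q$, where $Q$ acts faithfully and contains $\Omega_4^-(3)$ or
$\Omega_5(3)$. This contradicts Theorems \ref{local} and \ref{split}.\qedhere
\end{itemize}
\end{proof}

\section{Sporadic groups}\label{sec:sporadic}

It remains to treat the pairs $(G,p)$ not in (d) for which $G$ is sporadic or the
Tits group and $p^2$ divides $|G|$. The automizers and centralizers below are
taken from \cite{Atlas} and \cite[Section 5.3]{GLS}; for Sylow subgroups
$p^{1+2}$ see also \cite{RV}. In Subsections \ref{ssB} to \ref{ssD} we exhibit an
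element of order $p$ whose centralizer is not gci, and Theorem \ref{local} then
eliminates $G$.

\subsection{Sylow subgroups of order $p^2$.}
The automizers are as follows, and Proposition \ref{table} eliminates all of
these groups.
$$\begin{array}{c|cccc}
p&3&5&5&7\\ \hline
G&M_{11},\ M_{23},\ HS&Suz&He,\ {}^2F_4(2)'&Th,\ B\\
W&SD_{16}&4\times S_3&4A_4&3\times2S_4
\end{array}$$

\subsection{Centralizers of the form $p^{1+2}{:}W$.}\label{ssB}
In the next table $W$ is a $p'$-subgroup of $SL_2(p)$, and the centralizer has
central quotient $\F_p^2\rtimes W$. Proposition \ref{cyclic} applies when $W$ is
cyclic, and Proposition \ref{table} applies otherwise.
$$\begin{array}{c|l}
p&G\ (W)\\ \hline
3&M_{12}\ (2),\quad {}^2F_4(2)'\ (4)\\
5&HS\ (4),\quad McL\ (6),\quad Ru\ (Q_8),\quad Co_3\ (Q_{12}),\quad
Co_2\ (2A_4),\quad Th\ (2A_4)\\
7&He\ (3),\quad O'N\ (4),\quad Fi_{24}'\ (6)\\
11&J_4\ (2A_4)\\
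13&M\ (2A_4)
\end{array}$$

\subsection{Other extraspecial centralizers.}
In the next table the centralizer is $p^{1+2r}.Q$. The group $Q$ acts faithfully
on $V=p^{2r}$ and contains $-1$, so the central quotient splits as $V\rtimes Q$.
Since $Q$ is not $p$-nilpotent, Theorem \ref{split} applies.
$$\begin{array}{c|l}
p&G\ (\text{centralizer})\\ \hline
3&McL\ (3^{1+4}.2A_5),\quad Co_3\ (3^{1+4}.4A_6),\quad
Co_2\ (3^{1+4}.2^{1+4}.A_5),\\
&B\ (3^{1+8}.2^{1+6}.U_4(2))\\
5&Co_1\ (5^{1+2}.2A_5),\quad Ly\ (5^{1+4}.2A_6),\quad
B\ (5^{1+4}.2^{1+4}.A_5),\quad M\ (5^{1+6}.2J_2)\\
7&M\ (7^{1+4}.2A_7)
\end{array}$$

\subsection{Centralizers with a component.}\label{ssD}
In each case below, after removing a central $p$-subgroup and passing to a normal
subgroup of $p$-power index, the centralizer becomes a simple group. That group
is eliminated in Section \ref{sec:families}, in the previous table, or earlier in
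this one.
$$\begin{array}{c|l}
p&G\ (\text{centralizer})\\ \hline
3&M_{24}\ (3.A_6),\quad J_2\ (3.A_6),\quad J_3\ (3\times A_6),\quad
O'N\ (3^2\times A_6),\quad He\ (3.A_7),\\
&HN\ (3\times A_9),\quad Th\ (3\times G_2(3)),\quad Suz\ (3.U_4(3)),\quad
Co_1\ (3.Suz),\quad Ly\ (3.McL),\\
&Fi_{23}\ (3\times\Omega_7(3)),\quad
Fi_{24}'\ (3\times P\Omega_8^+(3){:}3),\quad M\ (3.Fi_{24}')\\
5&HN\ (5\times U_3(5))
\end{array}$$

The only case left is $Fi_{22}$ at $p=3$. It has a centralizer $3\times H$ with
$H=U_4(3){:}2$ almost simple. Suppose that $H$ is gci, and let $x$ be a long root
element of $U_4(3)$. As in the proof of Proposition \ref{lie},
$C_H(x)/\langle x\rangle=V\rtimes L_0$. Here $V=\F_3^4$ is symplectic, and $L_0$
acts faithfully and contains $SL_2(3)$ with index $2$.

By Theorems \ref{local} and \ref{split}, $L_0$ has a normal subgroup $W$ of order
$16$, and $V\rtimes W$ is gci. The group $W$ contains $Q_8$ and has an
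automorphism of order $3$. It is therefore neither cyclic nor generalized
quaternion, so it contains an involution $t\ne-1$. Both eigenspaces of $t$ have
dimension $2$. Since $Q_8$ acts freely on $V\setminus\{0\}$, a non-zero vector
$v$ fixed by $t$ has stabilizer exactly $\langle t\rangle$ in $W$. The centralizer
of $v$ in $V\rtimes W$ is thus $3^2\times(3^2\rtimes\{\pm1\})$. This contradicts
Theorem \ref{local} and Proposition \ref{cyclic}(1).

\subsection{Proof of Theorem \ref{main}.}
The groups in the list are gci by Section \ref{sec:positive}. Conversely, suppose
that $G$ is gci and satisfies neither (a) nor (b). By the classification of
finite simple groups, $G$ is alternating, of Lie type in characteristic $p$,
sporadic, or the Tits group. In the first case Proposition \ref{alt} gives (c).
The second is excluded by Proposition \ref{lie}. In the remaining cases this
section gives (d). \qed

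\section{Some questions}\label{sec:questions}

Theorems \ref{local} and \ref{split} hold at the prime $2$, but they say nothing
about $Sz(q)$ or $L_3(4)$, in which the centralizer of every involution is a
$2$-group.

\begin{problem}
Decide whether these groups are gci at $2$, and complete the classification at
that prime.
\end{problem}

Theorem \ref{main} shows that, for $p\ge5$, a simple group of alternating,
sporadic or defining characteristic type is gci only if its Sylow subgroup is
abelian with automizer generated by reflections. The group $3^2{:}Q_8$ shows that
reflections are not necessary when $p=3$.

\begin{problem}
Let $p\ge5$. If a finite group with abelian Sylow $p$-subgroups is gci, must the
automizer be generated by reflections? For $p$ odd, does Corollary
\ref{structure} hold for every finite gci group, up to finite covers of $X_G$?
\end{problem}

\end{document}
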